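\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{Singh}{\textbf{Singh's Conjecture}}
\newtheorem*{Main}{\textbf{Main Theorem}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
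\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\Q}{\mathcal Q}

\title[Second order derivations]{Singh's conjecture: a sharp bound, non-isolated singularities, and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Singh conjectured that every singular hypersurface in characteristic zero has a second order derivation which is not generated by first order derivations. Yau, Zhu and Zuo proved this for isolated weighted homogeneous singularities. We show that an isolated hypersurface singularity in $n$ variables has at least $n$ such derivations, linearly independent modulo the generated ones. The bound is attained by every quasi-homogeneous singularity, and among double points only by these. We also prove Singh's conjecture for hypersurfaces which are not normal, or are transversally quasi-homogeneous along one component of the singular locus, and for all surfaces in $\mathbb A^3$. Finally, we extend the theorem of Yau, Zhu and Zuo to weighted homogeneous complete intersections.
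\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. For a finitely generated $k$-algebra $A$, let $\Der^q(A)$ be the module of differential operators of order at most $q$ which annihilate $1$. Let $\der^2(A)$ be the $A$-submodule of $\Der^2(A)$ spanned by $\Der^1(A)$ and the compositions of two elements of $\Der^1(A)$. This paper studies the quotient
\[
 \Q(A)=\Der^2(A)/\der^2(A).
\]

If $A$ is regular, all differential operators are generated by derivations. The converse is known as the Nakai Conjecture \cite{Mount}. It implies the Zariski--Lipman Conjecture \cite{Becker,Rego}, to which a counterexample has recently been announced \cite{OpenAI}. For hypersurfaces, Singh \cite{Singh} expected that order two already decides regularity.

\begin{Singh}
If $A=k[x_1,\ldots,x_n]/(f)$ is not regular, then $\Q(A)\ne0$.
\end{Singh}

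Singh proved this for plane curves. Homogeneous Brieskorn hypersurfaces are treated in \cite{Brumatti}. For cones in $\mathbb A^3$ over smooth curves of degree at least three, Vigu\'e \cite{Vigue} found at least three new generators in each order, and Diethorn et al.\ \cite{Diethorn} determined minimal generators in orders two and three. The closest earlier result is due to Yau, Zhu and Zuo \cite{YZZ}. For every weighted homogeneous $f$ with an isolated singularity, they construct operators $D_1,\ldots,D_n$ from the adjugate Hessian and prove that at least one of them lies outside $\der^2(A)$.

We strengthen their theorem in three directions. Part (A) below replaces nonvanishing by an optimal bound, part (B) allows non-isolated singularities, and part (C) allows any codimension.

\begin{Main}
Let $P=k[x_1,\ldots,x_n]$.
\begin{enumerate}
\item[(A)] Suppose that the origin is an isolated singular point of $A=P/(f)$. Then
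\[
 \dim_k\Q(A)_0\ \ge\ n .
\]
Equality holds if the singularity is quasi-homogeneous. If $f$ has multiplicity two, equality holds only in that case. In any multiplicity, the singularity is quasi-homogeneous if and only if
\[
 \dim_k\Q\bigl(P[z]/(f+z^2)\bigr)_0=n+1 .
\]
\item[(B)] Let $A=P/(f)$ with $f$ nonconstant, and let $\p$ be a minimal prime of $I=(f,f_1,\ldots,f_n)$, of height $h$. Then $\Q(A)_\p\ne0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $h\le2$;
\item[(ii)] $f\in\p I_\p$;
\item[(iii)] the ideal $IA_\p$ can be generated by $h$ elements.
\end{enumerate}
\item[(C)] Let $A=P/(F_1,\ldots,F_c)$, with $1\le c<n$ and $F_\alpha\in(x_1,\ldots,x_n)^2$, be a weighted homogeneous complete intersection with an isolated singularity. Then
\[
 \dim_k\Q(A)\ \ge\ \dim A+1 .
\]
\end{enumerate}
\end{Main}

Here $f_i=\partial f/\partial x_i$, and weights are positive integers. An isolated singularity is \emph{quasi-homogeneous} if it has a weighted homogeneous equation in suitable formal coordinates. By Saito's theorem \cite{Saito}, this is equivalent to $f\in(f_1,\ldots,f_n)$ in the local ring.

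In the setting of \cite{YZZ} we determine $\Q(A)$ completely: the operators $D_1,\ldots,D_n$ form a basis (Corollary~\ref{cor:basis}). Part (B) has the following geometric form.

\begin{corollary}\label{cor:geometric}
Singh's Conjecture holds for every non-normal hypersurface, and for every hypersurface in $\mathbb A^n$ with $n\le3$. It also holds whenever the transversal singularity along some component of the singular locus is quasi-homogeneous, in the sense of Lemma~\ref{lem:transversal}.
\end{corollary}

We do not prove Singh's Conjecture in full. A counterexample would have to be normal, of dimension at least three, with no isolated singular point, and (ii) and (iii) would have to fail along every component of its singular locus. We also do not know whether equality in (A) forces quasi-homogeneity in multiplicity three or more.

\subsection{Proof idea and organization}
The proof first describes all second order symbols at once and then applies three separate arguments to this description.

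\emph{Compute the whole quotient.}
Section~\ref{sec:symbols} identifies $\Q(A)$, for a hypersurface, with the homology of a three-term complex built from the first Koszul homology of the partial derivatives. The starting point is the Hamiltonian correction of \cite{YZZ}; we determine exactly how it fails to be unique. This homology maps onto the middle homology of exterior multiplication by $f$ on $I/I^2$.

\emph{Show that exterior multiplication is not exact.}
Section~\ref{sec:rigidity} does this when $f\in\p I_\p$, by a depth argument, and when $h=2$, by a length count. The singular locus may have any dimension.

\emph{Count with a trace.}
Section~\ref{sec:trace} dualizes the complex. Each partial derivative defines a self-extension of the Jacobian algebra, and the product of all $n$ extensions has nonzero trace. This gives $n$ independent linear forms on $\Q(A)_0$. Section~\ref{sec:qh} treats equality.

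\emph{Deform a complete intersection to a hypersurface.}
Section~\ref{sec:ci} perturbs the Jacobian matrix so that every derivation lifts. Nakayama's lemma then reduces (C) to the hypersurface computation.

Section~\ref{sec:main} assembles the proof and gives examples.

\subsection{Rings and notation}
All rings are Noetherian and contain $\mathbb Q$. The maximal ideal of a local ring is $\m$, and $\ell$ denotes length. Vectors are columns with entries $\xi_1,\ldots,\xi_n$, and a derivation is identified with its vector of coefficients. Standard facts on depth, Koszul homology, multiplicities and duality are used as in \cite{BH}.

\section{Symbols, lifting, and a three-term complex}\label{sec:symbols}
This section turns the problem into linear algebra. Section~\ref{sec:ci} needs matrices which are not Jacobian matrices, so we begin with an arbitrary matrix.

\subsection{The module attached to a matrix}
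Let $\varphi$ be a $c\times n$ matrix over a ring $R$. Put $T=\ker(\varphi\colon R^n\to R^c)$, and let $\Sigma$ be the module of symmetric $n\times n$ matrices $K$ with $\varphi K=0$. Let $T\cdot T\subseteq\Sigma$ be spanned by the matrices $\xi\eta^{\mathsf T}+\eta\xi^{\mathsf T}$ with $\xi,\eta\in T$. Define
\[
 \Q(\varphi)=\Sigma/T\cdot T .
\]
This module commutes with flat base change. It does not change when $\varphi$ is multiplied on either side by an invertible matrix, replaced by $\diag(1,\varphi)$, or enlarged by a zero column. In particular it vanishes wherever $\varphi$ is surjective.

For $c=1$ the next statement is Singh's lifting theorem \cite{Singh}. The formula in the proof extends the one in \cite[\S3]{YZZ}.

\begin{proposition}\label{prop:lift}
Let $F_1,\ldots,F_c\in P$ be a regular sequence, $A=P/(F_1,\ldots,F_c)$, and $\varphi$ the Jacobian matrix over $A$. Then $\Q(A)\cong\Q(\varphi)$.
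\end{proposition}

\begin{proof}
The symbol of $D\in\Der^2(A)$ is the symmetric matrix
\[
 K_{ij}=D(x_ix_j)-x_iD(x_j)-x_jD(x_i).
\]
Its rows are derivations, so $K\in\Sigma$. The symbol vanishes exactly when $D\in\Der^1(A)$, and the symbol of $\xi\eta$ is $\xi\eta^{\mathsf T}+\eta\xi^{\mathsf T}$. It remains to show that every element of $\Sigma$ is a symbol.

Lift it to a symmetric matrix $K$ over $P$, and write $K\nabla F_\alpha=\sum_\beta F_\beta a_{\alpha\beta}$ with $a_{\alpha\beta}\in P^n$. The element $(\nabla F_\alpha)^{\mathsf T}K\nabla F_\gamma$ is symmetric in $\alpha$ and $\gamma$. Since the relations among the $F_\beta$ are Koszul relations, it follows that
\[
 a_{\gamma\beta}\cdot\nabla F_\alpha\equiv a_{\alpha\beta}\cdot\nabla F_\gamma
 \pmod{(F_1,\ldots,F_c)} .
\]
Put $D(u)=\frac12\dv(K\nabla u)-\frac12\sum_\alpha a_{\alpha\alpha}\cdot\nabla u$. The congruence with $\beta=\alpha$ gives
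\[
 2D(F_\gamma)\equiv\sum_\alpha\bigl(a_{\gamma\alpha}\cdot\nabla F_\alpha-a_{\alpha\alpha}\cdot\nabla F_\gamma\bigr)\equiv0 .
\]
Moreover $D(uv)=uD(v)+vD(u)+(\nabla u)^{\mathsf T}K\nabla v$. Hence $D$ preserves $(F_1,\ldots,F_c)$ and has symbol $K$.
\end{proof}

For a power series $f$ we write $\Q(f)$ for the module attached to $(f_1,\ldots,f_n)$ over $k[[x]]/(f)$. It is unaffected by formal coordinate changes and by multiplying $f$ by a unit. At an isolated singular point, $\Q(A)_0\cong\Q(f)$.

\subsection{The case of one row}
Let $\varphi=(g_1,\ldots,g_n)$. Put
\[
 J=(g_1,\ldots,g_n)R,\qquad M=R/J,\qquad H=T/B,
\]
where $B$ is spanned by the Hamiltonian vectors $g_pe_q-g_qe_p$. Thus $H$ is the first Koszul homology of $\varphi$, and it is an $M$-module. The coordinates of a vector induce maps $\pi_j\colon H\to M$. We write $\pi=(\pi_1,\ldots,\pi_n)$.

The following description is used in all later sections. Its surjectivity part is the Hamiltonian correction lemma of \cite{YZZ}.

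\begin{proposition}\label{prop:complex}
Taking rows modulo $B$ gives an isomorphism $\Q(\varphi)\cong\mathcal Z/\mathcal B$, where
\[
 \mathcal Z=\{(u_i)\in H^n:\pi_j(u_i)=\pi_i(u_j)\text{ for all }i,j\}
\]
and $\mathcal B$ is spanned by the tuples $\bigl(\pi_i(u)v+\pi_i(v)u\bigr)_i$ with $u,v\in H$.
\end{proposition}

\begin{proof}
The formulas
\[
 \theta_{ijp}=C_{ipj}-C_{jpi},\qquad
 C_{ipj}=\tfrac12(\theta_{ijp}-\theta_{jpi}+\theta_{pij})
\]
are inverse bijections between tensors $C$ which are skew in the last two indices and tensors $\theta$ which are skew in the first two. The matrices with rows in $B$ are the matrices $K^C_{ij}=\sum_pC_{ipj}g_p$, and
\[
 K^C_{ij}-K^C_{ji}=\sum_p\theta_{ijp}g_p .
\]
A matrix whose rows represent an element of $\mathcal Z$ is symmetric modulo $J$. Subtracting a suitable $K^C$ makes it symmetric. So $\Sigma\to\mathcal Z$ is onto.

Its kernel consists of the symmetric matrices $K^C$. For these, each vector $(\theta_{ijp})_p$ lies in $T$. Hence $\theta$ is a sum of tensors $\beta_{ij}\xi_p$ with $\beta$ skew and $\xi\in T$. For one such tensor, put $b_i=\sum_p\beta_{ip}g_p$. Then $b\in B$ and
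\[
 K^C_{ij}=-\tfrac12(\xi_ib_j+b_i\xi_j).
\]
Thus the kernel lies in $T\cdot T$. The image of $T\cdot T$ is $\mathcal B$.
\end{proof}

\subsection{The conormal test}
Now let $R=S/(f)$, where $S$ is a regular local ring and $f\ne0$. Lift the $g_i$ to $S$ and put
\[
 I=(f,g_1,\ldots,g_n),\qquad W=I/I^2 ,
\]
so that $M=S/I$. A lift $\tilde\xi$ of $\xi\in T$ satisfies $\sum_i\tilde\xi_ig_i=af$ for a unique $a\in S$. The class of $a$ modulo $(g_1,\ldots,g_n)$ depends only on the class of $\xi$ in $H$. In particular we obtain an $M$-linear map $a\colon H\to M$.

The next proposition gives a quotient of $\Q(\varphi)$ which does not involve $H$.

\begin{proposition}\label{prop:conormal}
There is a surjection
\[
 \Q(\varphi)\longrightarrow
 \ker\bigl(f\wedge\,\colon W\to\textstyle\bigwedge^2W\bigr)\big/Mf .
\]
\end{proposition}

\begin{proof}
Send $e_0\mapsto f$ and $e_i\mapsto g_i$. This presents $W$ as the quotient of $Me_0\oplus M^n$ by the elements $\rho(u)=\pi(u)-a(u)e_0$ with $u\in H$. For $(u_i)\in\mathcal Z$ we have
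\[
 \sum_{i=1}^n\rho(u_i)\wedge e_i=-e_0\wedge\sum_{i=1}^n a(u_i)e_i .
\]
So $w=\sum_ia(u_i)g_i$ satisfies $f\wedge w=0$. A generator of $\mathcal B$ gives $w=2a(u)a(v)f\in Mf$. This defines the map.

Conversely, let $y\in M^n$ represent an element of the kernel of $f\wedge$. Then $e_0\wedge y=\sum_{i=0}^n\rho(u_i)\wedge e_i$ for some $u_i\in H$. The component in $\bigwedge^2M^n$ shows that $(u_1,\ldots,u_n)\in\mathcal Z$. The remaining component gives
\[
 y=-\sum_{i=1}^na(u_i)e_i-\pi(u_0).
\]
The image of $\pi(u_0)$ in $W$ is $a(u_0)f$, so the map is onto.
\end{proof}

\section{Non-exactness of exterior multiplication}\label{sec:rigidity}
This section gives two situations in which the target in Proposition~\ref{prop:conormal} is nonzero. They lead to cases (ii) and (i) of part (B).

The first lemma adapts the classical proof of the rigidity of Koszul homology; compare \cite[Chapter~IV]{Serre}. The module $W$ need not be free.

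\begin{lemma}\label{lem:rigid}
Let $M$ be an Artinian local ring, $W\ne0$ a finite $M$-module, and $w\in\m W$. Then
\[
 M\xrightarrow{\ w\ }W\xrightarrow{\ w\wedge\ }\textstyle\bigwedge^2W
\]
is not exact at $W$.
\end{lemma}

\begin{proof}
Choose generators $w_1,\ldots,w_b$ of $W$ and write $w=\sum_ia_iw_i$ with $a_i\in\m$. Put $\mathcal O=M[[y_1,\ldots,y_b]]$. Exterior multiplication by $\sum_iy_iw_i$ gives a complex
\[
 \mathcal L\colon\quad \mathcal O\longrightarrow W\otimes_M\mathcal O\longrightarrow\bigl(\textstyle\bigwedge^2W\bigr)\otimes_M\mathcal O
\]
in degrees $0,1,2$. Each term is zero or a maximal Cohen--Macaulay $\mathcal O$-module. Put $C=H^2(\mathcal L)$.

Let $z=(z_1,\ldots,z_b)$ be any system of parameters of $\mathcal O$. It is regular on the terms of $\mathcal L$. Thus there is an exact sequence
\[
 H^1(\mathcal L)\xrightarrow{z_1}H^1(\mathcal L)\to H^1(\mathcal L/z_1\mathcal L)\to C\xrightarrow{z_1}C,
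\]
and $H^2(\mathcal L/z_1\mathcal L)=C/z_1C$. By Nakayama's lemma and induction, $H^1(\mathcal L/z\mathcal L)=0$ if and only if $H^1(\mathcal L)=0$ and $C$ is zero or maximal Cohen--Macaulay. This condition does not depend on $z$.

The $a_i$ are nilpotent, so $z_i=y_i-a_i$ is a system of parameters, and it gives the complex in the statement. The choice $z_i=y_i$ gives a complex with zero differentials, whose $H^1$ is $W\ne0$.
\end{proof}

In height two we can count lengths instead, by passing to the generic Hilbert--Burch matrix.

\begin{lemma}\label{lem:height-two}
Let $S$ be a regular local ring of dimension two and $I$ an $\m$-primary ideal. Put $M=S/I$ and $W=I/I^2$. Then
\[
 \ell(W)\ge2\ell(M),\qquad \ell\bigl(\textstyle\bigwedge^2W\bigr)=\ell(M).
\]
Consequently, if $f\in I$ and the kernel of $f\wedge\,\colon W\to\bigwedge^2W$ is $Mf$, then $I/(f)$ is a principal ideal of $S/(f)$.
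\end{lemma}

\begin{proof}
Let $\Phi$ be a minimal $b\times(b-1)$ presentation matrix of $I$, and let $Y$ be a matrix of indeterminates of the same size. Put $S'=S[[Y]]$ and $\Phi'=\Phi+Y$. The entries of $\Phi'$ are part of a regular system of parameters. Hence the ideal $I'$ of its maximal minors is perfect of height two, is presented by $\Phi'$, and is generated by two elements at its minimal primes.

The ring $M'=S'/I'$ is Cohen--Macaulay, $Y$ is a system of parameters of it, and $M'/YM'=M$. The module $W'=I'/I'^2$ has rank two over $M'$, and $W'/YW'=W$. Therefore
\[
 \ell(W)\ge e(Y;W')=2e(Y;M')=2\ell(M).
\]

For $u,v,w\in I'$, the element $u\,(v\wedge w)\in\bigwedge^2I'$ is symmetric in $u,v$ and skew in $v,w$, so it is zero. Thus $\bigwedge^2I'=\bigwedge^2W'$. This module is the cokernel at the right end of the complex
\[
 0\to\Sym^2S'^{\,b-1}\to S'^{\,b-1}\otimes S'^{\,b}\to\textstyle\bigwedge^2S'^{\,b}.
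\]
The complex is split exact off $V(I')$, and $I'$ has grade two. By the acyclicity lemma it is a resolution. So $\bigwedge^2W'$ is a maximal Cohen--Macaulay $M'$-module of rank one, and $\ell(\bigwedge^2W)=e(Y;M')=\ell(M)$.

Under the last hypothesis, $\ell(f\wedge W)=\ell(W)-\ell(Mf)\ge\ell(M)$. Hence $f\wedge W=\bigwedge^2W$, that is, $\bigwedge^2(W/Mf)=0$. So $W/Mf$ is cyclic, and Nakayama's lemma applies.
\end{proof}

\section{A trace certificate}\label{sec:trace}
This section proves the lower bound in (A) and case (iii) of (B). We first dualize the three-term complex, then show that the relations in the dual are annihilated by a Yoneda product, and finally evaluate that product on the partial derivatives.

Throughout the section, $\kappa$ is a field of characteristic zero, $S=\kappa[[x_1,\ldots,x_n]]$ with $n\ge1$, and $0\ne f\in S$. We assume that
\begin{equation}\label{eq:setting}
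 I=(f,g_1,\ldots,g_n)\ \text{ is $\m$-primary and contains }\ f_1,\ldots,f_n .
\end{equation}
We keep the notation $R=S/(f)$, $\varphi$, $J$, $M$, $T$, $H$ of Section~\ref{sec:symbols}.

\subsection{The dual complex}
The ring $R$ is Gorenstein of dimension $n-1$, and $J$ has grade $n-1$. Hence the Koszul homology of $\varphi$ vanishes in degrees at least two, and $H\cong\Ext^{n-1}_R(M,R)$. So $H$ is the injective hull of $\kappa$ over $M$, and $\End_M(H)=M$.

Let $Z_2\subseteq\bigwedge^2R^n$ be the module of Koszul $2$-cycles. It equals the module of $2$-boundaries, so its elements have coordinates in $J$. It is zero for $n\le2$, and it has projective dimension at most $n-3$ otherwise.

For $\xi,\eta\in T$ we have $\xi\wedge\eta\in Z_2$. Contraction with a coordinate takes $2$-boundaries to $B$, and therefore
\begin{equation}\label{eq:symmetry}
 \pi_j(u)v=\pi_j(v)u\qquad(u,v\in H).
\end{equation}

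Call $b\in\Hom_R(J,M)$ \emph{trivial} if there is a skew matrix $(u_{ji})$ over $H$ such that
\[
 b(g_i)=\sum_j\pi_j(u_{ji})\qquad(1\le i\le n).
\]

\begin{proposition}\label{prop:dual}
The Matlis dual of $\Q(\varphi)$ is the quotient of $\Hom_R(J,M)$ by the trivial homomorphisms.
\end{proposition}

\begin{proof}
We have $J/J^2=M^n/\pi(H)$. By \eqref{eq:symmetry}, $H^n/\mathcal B=H\otimes_MJ/J^2$. Proposition~\ref{prop:complex} thus identifies $\Q(\varphi)$ with the kernel of
\[
 H\otimes_MJ/J^2\longrightarrow\textstyle\bigwedge^2M^n,\qquad
 v\otimes g_i\longmapsto\pi(v)\wedge e_i .
\]
Apply the exact functor $\Hom_M(-,H)$. The source becomes $\Hom_R(J,M)$, and the target becomes the module of skew matrices $(u_{ji})$ over $H$. Such a matrix induces
\[
 v\otimes g_i\longmapsto\sum_j\pi_j(v)u_{ji}=\Bigl(\sum_j\pi_j(u_{ji})\Bigr)v ,
\]
which is the corresponding trivial homomorphism.
\end{proof}

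\subsection{Trivial homomorphisms and Yoneda products}
For $b\in\Hom_R(J,M)$, let $[b]\in\Ext^1_R(M,M)$ be the pushout of $0\to J\to R\to M\to0$ along $b$. The next lemma is the test which trivial homomorphisms must pass.

\begin{lemma}\label{lem:trivial}
If $b$ is trivial, then $\gamma\circ[b]=0$ for every $\gamma\in\Ext^{n-1}_R(M,M)$.
\end{lemma}

\begin{proof}
For $n=1$ we have $b=0$, so let $n\ge2$. Lift $(u_{ji})$ to a skew family of vectors $\eta^{ji}\in T$. Define $\tilde b\colon R^n\to R$ by $\tilde b(e_i)=\sum_j\eta^{ji}_j$. For $\xi\in T$,
\[
 \tilde b(\xi)=\sum_{i<j}\bigl(\xi_i\eta^{ji}_j-\xi_j\eta^{ji}_i\bigr)
 =\sum_{i<j}(\xi\wedge\eta^{ji})_{ij}.
\]
So $\tilde b$ restricts to a map $\beta\colon T\to J$ which factors through a finite direct sum of copies of $Z_2$. Since $\Ext^{n-2}_R(Z_2,M)=0$, the map
\[
 \beta^*\colon\Ext_R^{n-2}(J,M)\longrightarrow\Ext_R^{n-2}(T,M)
\]
is zero.

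The triple $(\beta,\tilde b,b)$ is a morphism from $0\to T\to R^n\to J\to0$ to $0\to J\to R\to M\to0$. Write $\gamma$ as the image of some $\gamma'\in\Ext^{n-2}_R(J,M)$ under the connecting map. By naturality, $\gamma\circ[b]$ is, up to sign, the image of $\beta^*\gamma'$ under the two connecting maps
\[
 \Ext_R^{n-2}(T,M)\to\Ext_R^{n-1}(J,M)\to\Ext_R^n(M,M).
\]
Hence it is zero.
\end{proof}

\subsection{The partial derivatives}
By \eqref{eq:setting}, the operator $\partial/\partial x_j$ maps $I^2+(f)$ into $I$. It therefore induces an $R$-linear map $\partial_j\colon J\to M$. This is the only place where the partial derivatives of $f$ are used.

Over $S$, the classes $[\partial_j]$ are the components of the Atiyah class of $M$. The following lemma is the familiar fact that the top power of this class computes the length; see \cite{ALJ}. We include a direct proof.

\begin{lemma}\label{lem:trace}
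There is a $\kappa$-linear form $\tr\colon\Ext^n_R(M,M)\to\kappa$ such that
\[
 \tr\bigl([\partial_{j_1}]\circ\cdots\circ[\partial_{j_n}]\bigr)=
 \begin{cases}
 \pm\dim_\kappa M&\text{if $j_1,\ldots,j_n$ are distinct},\\
 0&\text{otherwise}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Restriction of scalars $\Ext_R(M,M)\to\Ext_S(M,M)$ preserves products, so we may work over $S$. Let $X_i\in\End_\kappa(M)$ be multiplication by $x_i$. The complex
\[
 L=S\otimes_\kappa M\otimes_\kappa\textstyle\bigwedge^\bullet\kappa^n,\qquad
 d=\sum_i(x_i\otimes1-1\otimes X_i)\,\iota_i ,
\]
is an $S$-free resolution of $M$. Here $\iota_i$ is contraction with the $i$th coordinate. We have $\Hom_S(L_n,M)=\End_\kappa(M)$, and the coboundaries are sums of commutators with the $X_i$. So the usual trace defines a linear form on $\Ext^n_S(M,M)$.

The extension $[\partial_j]$ is $M\oplus M$ with the action
\[
 g\cdot(v,v')=\Bigl(gv,\ gv'+\frac{\partial g}{\partial x_j}v\Bigr).
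\]
Lift the augmentation of $L$ by $1\otimes v\mapsto(v,0)$. This shows that $[\partial_j]$ is represented by the cocycle $1\otimes v\otimes e_i\mapsto\delta_{ij}v$. The operator $\iota_j$ anticommutes with $d$ and lifts this cocycle. The product in the statement is therefore represented, up to sign, by $\iota_{j_1}\cdots\iota_{j_n}$. This is $\pm\mathrm{id}_M$ if the indices are distinct, and zero otherwise.
\end{proof}

The two lemmas now combine.

\begin{theorem}\label{thm:bound}
Under the hypothesis \eqref{eq:setting}, $\dim_\kappa\Q(\varphi)\ge n$.
\end{theorem}

\begin{proof}
Suppose that $b=\sum_jc_j\partial_j$ is trivial, with $c_j\in\kappa$. Fix $i$, and let $\gamma$ be the product of the $[\partial_j]$ with $j\ne i$. Lemmas~\ref{lem:trivial} and~\ref{lem:trace} give
\[
 0=\tr(\gamma\circ[b])=\pm c_i\dim_\kappa M .
\]
Since $M\ne0$ and $\kappa$ has characteristic zero, $c_i=0$. Thus $\partial_1,\ldots,\partial_n$ are linearly independent modulo the trivial homomorphisms. Apply Proposition~\ref{prop:dual}.
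\end{proof}

\section{The case of equality}\label{sec:qh}
This section shows that Theorem~\ref{thm:bound} is sharp. It then computes the effect of adding a square, which yields the characterization of quasi-homogeneity.

\subsection{An Euler relation}
We state the computation for arbitrary $g_i$, as it is used again in Section~\ref{sec:ci}.

\begin{proposition}\label{prop:euler}
Let $S$ be a regular local ring with residue field $\kappa$ and regular system of parameters $L_1,\ldots,L_n$. Let $g_1,\ldots,g_n$ be a system of parameters, and assume that $f=\sum_iL_ig_i$ is nonzero. For $\varphi=(g_1,\ldots,g_n)$ over $S/(f)$ we have
\[
 \Q(\varphi)\cong\Tor^S_{n-1}(\kappa,M)\cong\kappa^n .
\]
\end{proposition}

\begin{proof}
Here $M=S/(g_1,\ldots,g_n)$. The map $a\colon H\to M$ is onto, because the vector $L=(L_i)$ lies in $T$ and $a(L)=1$. It is injective because the relations among the $g_i$ in $S$ are Koszul relations. So $H$ is free over $M$ on the class of $L$, and $\pi_j(L)=L_j$. Proposition~\ref{prop:complex} becomes
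\[
 \Q(\varphi)\cong\{v\in M^n:v_iL_j=v_jL_i\text{ for all }i,j\}\big/ML .
\]
This is the Koszul cohomology $H^1(L;M)\cong H_{n-1}(L;M)=\Tor^S_{n-1}(\kappa,M)$. The Koszul complex of the $g_i$ is the minimal resolution of $M$, and its term in degree $n-1$ has rank $n$.
\end{proof}

Now let $f\in P$ be weighted homogeneous of type $(w_1,\ldots,w_n;d)$ with an isolated singularity. Put $E=\sum_iw_ix_i\partial/\partial x_i$ and $U=\adj(\Hess f)$. The operator $D_r$ of \cite[\S5]{YZZ} has a symbol whose $i$th row is $U_{ir}E$ modulo Hamiltonian derivations.

\begin{corollary}\label{cor:basis}
For $A=P/(f)$ as above,
\[
 \Der^2(A)=\der^2(A)\oplus kD_1\oplus\cdots\oplus kD_n .
\]
The class of $D_r$ is homogeneous of weight $(n-1)d-2\sum_iw_i+w_r$.
\end{corollary}

\begin{proof}
The module $\Q(A)$ is supported at the origin and has dimension $n$ by Proposition~\ref{prop:euler}. Write the rows of a symbol as $v_iE$ modulo $B$, with $v_i\in M$. Since $\sum_iw_ix_if_{ij}=(d-w_j)f_j$, the element $\sum_if_{ij}v_i\in M$ depends only on the class of the symbol in $\Q(A)$. For $D_r$ it equals $\delta_{jr}\det\Hess f$, which is nonzero in $M$ when $j=r$ \cite{SchejaStorch}. So the classes of the $D_r$ are linearly independent. The weight is $\deg U_{ir}-w_i$, where $\deg U_{ir}=\sum_j(d-2w_j)-(d-w_i-w_r)$.
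\end{proof}

The proof of independence works equally after a linear change of coordinates, as made in \cite{YZZ}.

\subsection{Adding a square}
Let $f\in\m^2\subset S=k[[x_1,\ldots,x_n]]$ have an isolated critical point, and take $g_i=f_i$. Let
\[
 \s=\pi_1(H)+\cdots+\pi_n(H)\subseteq M
\]
be the ideal generated by the coefficients of all derivations of $S/(f)$.

\begin{proposition}\label{prop:suspension}
We have $\dim_k\Q(f+z^2)=\dim_k\Q(f)+\dim_kM/\s$. The pair $(M,\s)$ is the same for $f$ and for $f+z^2$.
\end{proposition}

\begin{proof}
The $f_i$ form a regular sequence. So $\xi\mapsto a$ identifies $H$ with the annihilator of $f$ in $S/(f_1,\ldots,f_n)$. This annihilator and the ring $M$ do not change when $z^2$ is added. Explicitly, a field $\xi$ with $\xi(f)=af$ corresponds to $\xi+\frac a2z\,\partial/\partial z$. The maps $\pi_1,\ldots,\pi_n$ are therefore unchanged, and the new coordinate map is zero.

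In Proposition~\ref{prop:complex}, the new entry of an element of $\mathcal Z$ is then an arbitrary element of $\ker\pi$, and the new entry of an element of $\mathcal B$ is zero. Hence
\[
 \Q(f+z^2)\cong\Q(f)\oplus\ker\pi .
\]
By \eqref{eq:symmetry} and the faithfulness of $H$, we have $\ker\pi=(0:_H\s)$. This is the Matlis dual of $M/\s$.
\end{proof}

The last ingredient is a consequence of Saito's argument in \cite{Saito}.

\begin{lemma}\label{lem:saito}
If $f$ is not quasi-homogeneous, then $\dim_kM/\s\ge2$.
\end{lemma}

\begin{proof}
By the splitting lemma and Proposition~\ref{prop:suspension}, we may assume that $f\in\m^3$ and $n\ge1$. A derivation $\xi$ of $S$ preserving $(f)$ preserves $I$, and hence its radical $\m$. We claim that $\xi$ acts nilpotently on $\m/\m^2$.

We use the Jordan decomposition of $\xi$ \cite{Saito,SchejaWiebe}. In suitable formal coordinates its semisimple part is $\sum_i\lambda_ix_i\partial/\partial x_i$. This part preserves $(f)$, and after multiplying $f$ by a unit we have $\sum_i\lambda_ix_if_i=\lambda f$ with $\lambda\in k$. Since $f$ is not quasi-homogeneous, $\lambda=0$. Then $(\lambda_ix_i)_i$ is a Koszul relation among the $f_i$, so its entries lie in $\m^2$. Thus every $\lambda_i$ is zero, as claimed.

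By Engel's theorem, the images of all these derivations span a proper subspace of $\m/\m^2$. As $I\subseteq\m^2$, the assertion follows.
\end{proof}

\section{Deforming a complete intersection to a hypersurface}\label{sec:ci}
This section proves part (C). It uses the following theorem of Kersken \cite{Kersken} and Aleksandrov \cite{Aleksandrov}. For a weighted homogeneous isolated complete intersection singularity of positive dimension, $\Der^1(A)$ is generated by the Euler derivation and the \emph{Cramer vectors} of the Jacobian matrix. A Cramer vector of a $c\times n$ matrix is the kernel vector formed by the signed maximal minors of $c+1$ of its columns.

\begin{theorem}\label{thm:ci}
Under the hypotheses of part \textup{(C)}, $\dim_k\Q(A)\ge n-c+1$.
\end{theorem}

\begin{proof}
Let $w_j$ be the weights and $d_\alpha$ the degrees. Put
\[
 \varphi=\Bigl(\frac1{d_\alpha}\frac{\partial F_\alpha}{\partial x_j}\Bigr),\qquad L=(w_1x_1,\ldots,w_nx_n)^{\mathsf T},
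\]
so that $\varphi L=(F_1,\ldots,F_c)^{\mathsf T}$. By Proposition~\ref{prop:lift}, it suffices to bound the length of $\Q(\varphi)$ over the local ring $R$ of $A$ at the origin.

Let $N$ be the $c\times n$ matrix with $N_{\alpha\alpha}=1$ for $\alpha<c$ and all other entries zero. Put
\[
 \varphi_t=\varphi+tN,\qquad S_t=k[x,t]_{(x,t)},\qquad R_t=S_t/(\varphi_tL).
\]
The element $t$ and the entries of $\varphi_tL$ form a regular sequence. So $t$ is a non-zero-divisor on $R_t$, and $R_t/tR_t=R$. Let $T_t$, $\Sigma_t$ and $\Q_t$ be the modules attached to $\varphi_t$ over $R_t$.

\emph{Step 1: comparison with the special fibre.}
The module $T_t$ contains $L$ and the Cramer vectors of $\varphi_t$. By the theorem quoted above, $T_t\to T$ is onto, and hence so is $T_t\cdot T_t\to T\cdot T$. The kernel of $\Sigma_t\to\Sigma$ is $t\Sigma_t$, because $t$ is a non-zero-divisor. Thus $\Q_t/t\Q_t$ embeds in $\Q(\varphi)$.

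The module $\coker\varphi_t$ has finite length modulo $t$. So it has dimension at most one, and so does $\Q_t$. The prime $\q=(x_1,\ldots,x_n)R_t$ has quotient $k[t]_{(t)}$. The additivity formula for multiplicities gives
\[
 \ell(\Q(\varphi))\ge\ell(\Q_t/t\Q_t)\ge\ell\bigl((\Q_t)_\q\bigr).
\]

\emph{Step 2: the general fibre is a hypersurface.}
Work over $S''=k(t)[x]_{(x)}$. The entries of $\varphi$ vanish at the origin, so $\varphi_t$ has rank $c-1$ over the residue field. There are therefore invertible matrices $U_1,U_2$ with
\[
 U_1\varphi_tU_2=\diag(1,\ldots,1,g),
\]
where $g$ is a row of $n-c+1$ elements of the maximal ideal. Split $U_2^{-1}L=(L',L'')$ accordingly. Its entries form a regular system of parameters, and
\[
 (R_t)_\q=S'/(gL''),\qquad S'=S''/(L').
\]
The ring $S'$ is regular of dimension $n-c+1$, with regular system of parameters $L''$. We have $gL''\ne0$, since $\varphi_tL$ is a regular sequence. Moreover $S'/(g)=(\coker\varphi_t)_\q$ has finite length, so $g$ is a system of parameters. Proposition~\ref{prop:euler} shows that $(\Q_t)_\q\cong\Q(g)$ has length $n-c+1$.
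\end{proof}

\section{Proof of the main theorem}\label{sec:main}
It remains to apply the preceding local results at the right points. We use Proposition~\ref{prop:lift} and flat base change without further mention.

\begin{proof}[Proof of the Main Theorem]
(A) Theorem~\ref{thm:bound}, with $g_i=f_i$, gives $\dim_k\Q(f)\ge n$. If $f$ is quasi-homogeneous, we may take it weighted homogeneous. Then the Euler identity and Proposition~\ref{prop:euler} give equality, both for $f$ and for $f+z^2$.

If $f$ is not quasi-homogeneous, Proposition~\ref{prop:suspension} and Lemma~\ref{lem:saito} give
\[
 \dim_k\Q(f+z^2)\ge n+2 .
\]
This proves the last assertion of (A). Finally, a double point which is not quasi-homogeneous has the form $g+z^2$ in suitable formal coordinates, where $g$ has $n-1\ge1$ variables and is not quasi-homogeneous. The same inequality for $g$ gives $\dim_k\Q(f)\ge n+1$.

(B) Put $S=P_\p$. The ideal $I_\p$ is $\m$-primary, so $M=S/I_\p$ is Artinian, and $W=I_\p/I_\p^2$ is nonzero.

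In case (iii), choose a coefficient field $\kappa\supseteq k$ and write $\widehat S=\kappa[[y_1,\ldots,y_h]]$. Each $\partial/\partial y_j$ restricts to a $k$-derivation $P\to\widehat S$, so $\partial f/\partial y_j\in I\widehat S$. Over $\widehat S/(f)$, invertible column operations bring $(f_1,\ldots,f_n)$ to the form $(g_1,\ldots,g_h,0,\ldots,0)$. Thus \eqref{eq:setting} holds with $h$ variables. Theorem~\ref{thm:bound} shows that $\Q(A)_\p$ has length at least $h$.

In case (ii), the class of $f$ lies in $\m W$. Lemma~\ref{lem:rigid} and Proposition~\ref{prop:conormal} give $\Q(A)_\p\ne0$.

In case (i), suppose that $\Q(A)_\p=0$. If $h=1$, then $IA_\p$ is principal because $S$ is a discrete valuation ring. If $h=2$, it is principal by Proposition~\ref{prop:conormal} and Lemma~\ref{lem:height-two}. Either way, case (iii) gives a contradiction.

(C) This is Theorem~\ref{thm:ci}.
\end{proof}

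The next lemma translates condition (ii) into a condition on transversal slices.

\begin{lemma}\label{lem:transversal}
Let $Z=V(\p)$ be a component of the singular locus of $f=0$, of dimension $s$. Let $t=(t_1,\ldots,t_s)$ be part of a linear coordinate system. Suppose that, for a dense set of closed points $z\in Z$, the slice $\{f=0,\ t=t(z)\}$ has an isolated quasi-homogeneous singularity at $z$. Then $f\in\p I_\p$.
\end{lemma}

\begin{proof}
Let $I'\subseteq I$ be generated by $f$ and its partial derivatives with respect to the other coordinates. Put $G=P/\p I'$. The map $t\colon Z\to\mathbb A^s$ is quasi-finite at the given points, so it is dominant and generically \'etale. By generic flatness, we can choose one of these points $z$ at which it is \'etale and $G/fG$ is flat over $k[t]$.

Write $\tau$ for the ideal $(t-t(z))$. Locally at $z$ we have $\m_z=\p+\tau$. Quasi-homogeneity of the slice gives $f\in\m_zI'+\tau$, so $f$ vanishes in $G_z/\tau G_z$. By flatness, $fG_z/\tau fG_z$ embeds in $G_z/\tau G_z$. Nakayama's lemma now gives $fG_z=0$.
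\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geometric}]
A hypersurface is Cohen--Macaulay. If it is not normal, it is singular in codimension at most one, and (i) applies. If $n\le3$, a minimal prime of $I$ has height at most two or height $n$, so (i) or (iii) applies. The last assertion follows from Lemma~\ref{lem:transversal} and (ii).
\end{proof}

\subsection{Examples}

\begin{example}[A singular line with moduli]
Let $f=x^4+y^4+z^4+t\,x^2yz$. The $t$-axis is a component of the singular locus, of height three. At its generic point the Jacobian ideal needs four generators, since $x^2yz\notin(f_x,f_y,f_z)$ for general $t$. So neither (i) nor (iii) applies there. However, $4f=xf_x+yf_y+zf_z$, and (ii) gives $\Q(A)\ne0$.
\end{example}

\begin{example}[Equality and strict inequality]
For $x^3+y^7+z^2$, Corollary~\ref{cor:basis} gives $\dim_k\Q=3$. With weights $(14,6,21;42)$, the three basis operators have weights $16$, $8$ and $23$. The singularity $x^3+y^7+xy^5+z^2$ has the same Milnor number but is not quasi-homogeneous. For it, part (A) gives $\dim_k\Q\ge4$.
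\end{example}

\end{document}
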